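\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gh}{\widehat{G}}
\DeclareMathOperator{\dgon}{dgon}
\DeclareMathOperator{\sdgon}{sdgon}
\DeclareMathOperator{\sgon}{sgon}
\DeclareMathOperator{\out}{out}

\tikzset{vertex/.style={circle,draw,fill=white,inner sep=0pt,minimum width=5pt}}

\title{A short proof that computing graph gonality is hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gijswijt, Smit and van der Wegen proved that the divisorial gonality, the stable divisorial gonality and the stable gonality of a graph are NP-hard to compute and APX-hard to approximate. We obtain all six statements, for simple graphs, from one reduction and one counting argument. If $n$ universal vertices are added to a graph $G$ on $n$ vertices, then each of the three gonalities of the resulting graph equals $n$ plus the vertex cover number of $G$. A vertex cover is read off from the support of a single divisor, which is either a reduced divisor or a fibre of a harmonic morphism.
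\end{abstract}

\section{Introduction}
The gonality of an algebraic curve can be described by divisors of positive rank, or by maps to the projective line. Each description has a counterpart for graphs, and the two lead to different invariants.

\paragraph{Divisorial and stable gonality}
In the divisor theory of Baker and Norine \cite{BN2007}, the divisorial gonality $\dgon(H)$ of a graph $H$ is the least number of chips from which every vertex can be reached by chip-firing \cite{Baker}. Minimising over refinements of $H$ gives the stable divisorial gonality $\sdgon(H)$. The stable gonality $\sgon(H)$ of Cornelissen, Kato and Kool \cite{CKK} measures instead how efficiently a refinement of $H$ can be mapped harmonically onto a tree.

\paragraph{Computational complexity}
All three invariants were shown to be NP-hard and APX-hard by Gijswijt, Smit and van der Wegen \cite{GSW}. They use two unrelated reductions, both with many parallel edges. For $\dgon$ and $\sdgon$ they build vertex and edge gadgets and study the edges that chips can never cross. Morrison and Tolley \cite{MT} extended this method to higher rank. For $\sgon$, the proof in \cite{GSW} is a case analysis of how the vertices are spread over the branches of the tree.

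The simplest earlier proof that we know of concerns the NP-hardness of $\dgon$, and is due to Echavarria, Everett, Huang, Jacoby, Morrison and Weber \cite{EEH}. They add $n$ universal vertices to a graph $G$ on $n$ vertices, and determine the divisorial gonality of the resulting graph $\Gh$ by computing its scramble number. This relies on the theorem of Harp, Jackson, Jensen and Speeter \cite{HJJS} that scramble number is a lower bound for $\dgon$. That theorem is proved, following \cite{DG}, by choosing an extremal divisor and tracking which sets gain and lose chips along a chain of firing moves. Passing to subdivisions takes a further result of \cite{HJJS}.

\paragraph{One proof for all three gonalities}
We use the graph $\Gh$ of \cite{EEH} and prove directly that
\[
\dgon(\Gh)=\sdgon(\Gh)=\sgon(\Gh)=n+\tau(G),
\]
where $\tau(G)$ is the minimum size of a vertex cover of $G$. The value of $\dgon(\Gh)$ is the one found in \cite{EEH}; our contribution is the argument. Fix a universal vertex $t$. Both a $t$-reduced divisor of positive rank and the fibre through $t$ of a harmonic morphism have the following property: any vertex without chips is separated from $t$ by a set that can be fired \emph{immediately}. If a whole edge has no chips, such a firing needs at least $2n-1$ chips. With fewer chips, the support must therefore meet every edge.

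No gadgets, scrambles or chains of firing moves are needed, and refinements require no separate treatment. The argument also produces the vertex cover, which gives APX-hardness at once. Beyond the definitions, the proof quotes only the hardness of \textsc{Vertex Cover}.

Several ingredients come from earlier work. Hendrey \cite{Hendrey} reduced divisors at a universal vertex in order to compute the gonality of fans, and the content of Lemma~\ref{lem:divisor} appears inside his argument. The set used to prove that lemma is the top level set from \cite{DG}. The upper bound on $\dgon$ is due to Deveau, Jensen, Kainic and Mitropolsky \cite{DJKM}. The morphism to a star is a simplified form of the one in \cite[Section~4]{GSW}, where the fibre through a universal vertex is also used.

\section{Definitions and notation}

\subsection{Graphs and divisors}
All our graphs are finite and simple. This only strengthens the hardness results. In this section $H$ is a connected graph with at least two vertices.

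A \emph{divisor} on $H$ is a vector $D\in\Z^{V(H)}$; we say that $w$ carries $D(w)$ \emph{chips}. Its \emph{degree} is $\deg(D)=\sum_w D(w)$, and it is \emph{effective} if $D\geq0$. The Laplacian $Q$ of $H$ acts by
\[
(Qx)(w)=\sum_{w'\colon ww'\in E(H)}\bigl(x(w)-x(w')\bigr).
\]
The divisors $D-Qx$ with $x\in\Z^{V(H)}$ are called \emph{equivalent} to $D$, and have the same degree as $D$. We say that $D$ has \emph{positive rank} if, for each vertex $u$, some effective divisor equivalent to $D$ has a chip on $u$. The least degree of such a divisor is $\dgon(H)$, and it is attained by an effective divisor.

A \emph{refinement} of $H$ arises by repeatedly subdividing edges and attaching leaves, possibly zero times. In a refinement, each edge $e$ of $H$ has become a path $P_e$ with the same ends, and these paths share no edges and no internal vertices. The least divisorial gonality of a refinement of $H$ is $\sdgon(H)$. In particular, $\sdgon(H)\leq\dgon(H)$.

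For $w\in U\subseteq V(H)$, let $\out_U(w)$ be the number of neighbours of $w$ outside $U$. The set $U$ \emph{can be fired} from an effective divisor $D$ if
\begin{equation}\label{eq:fire}
\out_U(w)\leq D(w)\qquad\text{for all } w\in U.
\end{equation}
Firing it sends one chip along each edge leaving $U$, and results in the effective divisor $D-Q\one_U$. An effective divisor is \emph{$t$-reduced} if every nonempty set that can be fired contains the vertex $t$. The next fact is standard \cite{BN2007,BS,BDGS}; we include a proof for completeness.

\begin{lemma}\label{lem:reduce}
Every effective divisor $D$ is equivalent to a $t$-reduced one, which can be found in time polynomial in $|V(H)|$ and $\deg(D)$.
\end{lemma}
\begin{proof}
Fire nonempty sets avoiding $t$ for as long as possible. After $k$ steps we have a divisor $D-Qx\geq0$ with $x(t)=0$ and $\sum_w x(w)\geq k$. For an edge $ab$ with $x(a)>x(b)$, sum the inequality $Qx\leq D$ over $\{w\mid x(w)\geq x(a)\}$. Edges inside this set cancel and edges leaving it contribute positively, so $x(a)-x(b)\leq\deg(D)$. As $H$ is connected, it follows that $k\leq|V(H)|^2\deg(D)$.

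To find a set to fire, start with $U=V(H)\setminus\{t\}$ and delete vertices violating \eqref{eq:fire} one at a time \cite{Dhar}. A vertex of a set that avoids $t$ and can be fired is never deleted, so we find a nonempty set whenever there is one.
\end{proof}

Our lower bound uses only the following property.

\begin{definition}
An effective divisor $D$ is \emph{anchored at $t$} if, for every vertex $u$ with $D(u)=0$, some set $U$ with $t\in U$ and $u\notin U$ can be fired from $D$.
\end{definition}

\begin{lemma}\label{lem:divisor}
A $t$-reduced divisor $D$ of positive rank is anchored at $t$.
\end{lemma}
\begin{proof}
Let $D(u)=0$, and choose $D'=D-Qx\geq0$ with $D'(u)\geq1$. Let $U$ be the set on which $x$ is maximal. Every $w\in U$ satisfies
\[
D(w)=D'(w)+(Qx)(w)\geq D'(w)+\out_U(w).
\]
Hence $U$ can be fired and $u\notin U$. Since $D$ is $t$-reduced, $t\in U$.
\end{proof}

\subsection{Morphisms and stable gonality}
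Let $T$ be a tree. A \emph{finite morphism} $\phi\colon H\to T$ maps vertices to vertices, sends adjacent vertices to adjacent vertices, and gives each edge of $H$ a positive integer \emph{index}. It is \emph{harmonic} if every vertex $w$ has a number $m(w)$ such that, for each edge $f$ of $T$ at $\phi(w)$, the indices of the edges at $w$ that map to $f$ add up to $m(w)$. Note that $m(w)\geq1$, because $w$ lies on an edge. The sum of $m(w)$ over the preimage of a vertex of $T$ does not depend on that vertex \cite{BN2009,CKK}, and is called the \emph{degree} of $\phi$. The least degree of a finite harmonic morphism from a refinement of $H$ to a tree is $\sgon(H)$.

\begin{lemma}\label{lem:morphism}
Let $\phi\colon H\to T$ be a finite harmonic morphism to a tree and let $t\in V(H)$. Put $D(w)=m(w)$ if $\phi(w)=\phi(t)$, and $D(w)=0$ otherwise. Then $D$ has degree $\deg(\phi)$ and is anchored at $t$.
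\end{lemma}
\begin{proof}
The degree is $\deg(\phi)$ by definition. If $D(u)=0$, then $\phi(u)\neq\phi(t)$. Let $f$ be the first edge on the path from $\phi(t)$ to $\phi(u)$, and let $U$ be the preimage of the component of $T-f$ containing $\phi(t)$. Then $t\in U$ and $u\notin U$. All edges leaving $U$ map to $f$. So if one starts at $w\in U$, then $\phi(w)=\phi(t)$ and $\out_U(w)\leq m(w)=D(w)$.
\end{proof}

\section{Gonality is hard}

\subsection{NP-hardness}
We consider the following question.
\begin{verse}
\textsc{Divisorial Gonality}\\
\textbf{Input:} A connected graph $H$ and an integer $k\leq|V(H)|$.\\
\textbf{Question:} Does $\dgon(H)\leq k$ hold?
\end{verse}
Replacing $\dgon$ by $\sdgon$ or $\sgon$ gives \textsc{Stable Divisorial Gonality} and \textsc{Stable Gonality}.

Let $G$ be a graph on $n\geq1$ vertices, not necessarily connected. Form $\Gh$ by adding a set $K$ of $n$ new vertices, each adjacent to all $2n-1$ other vertices; see Figure~\ref{fig:hat}. Fix a vertex $t\in K$.

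\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[vertex] (p1) at (0,0) {};
\node[vertex] (p2) at (1.3,0) {};
\node[vertex] (p3) at (2.6,0) {};
\draw[thick] (p1)--(p2)--(p3);
\begin{scope}[xshift=5.5cm]
\node[vertex] (v1) at (0,0) {};
\node[vertex] (v2) at (1.3,0) {};
\node[vertex] (v3) at (2.6,0) {};
\node[vertex,fill=black] (k1) at (0,1.4) {};
\node[vertex,fill=black,label=above:$t$] (k2) at (1.3,2) {};
\node[vertex,fill=black] (k3) at (2.6,1.4) {};
\foreach \i in {1,2,3}{\foreach \j in {1,2,3}{\draw[gray] (v\i)--(k\j);}}
\draw[thick] (v1)--(v2)--(v3);
\draw[thick] (k1)--(k2)--(k3)--(k1);
\end{scope}
\end{tikzpicture}
\caption{A path $G$ and the graph $\Gh$, with $K$ in black. All three gonalities of $\Gh$ equal $3+1$.}\label{fig:hat}
\end{figure}

\begin{lemma}\label{lem:cover}
Let $D$ be a divisor on a refinement of $\Gh$ that is anchored at $t$. Then $G$ has a vertex cover of size at most $\deg(D)-n$, and we can find one in polynomial time.
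\end{lemma}
\begin{proof}
If $\deg(D)\geq2n-1$, take all vertices of $G$ but one. So assume that $\deg(D)\leq2n-2$.

We claim that for every edge $uv$ of $\Gh$, the path $P_{uv}$, including its ends, carries a chip. Suppose not, and take a set $U$ with $t\in U$ and $u\notin U$ that can be fired. By \eqref{eq:fire}, a vertex of $U$ without chips has all its neighbours in $U$. Following $P_{uv}$ from $v$ to $u$, we see that $v\notin U$. Now at least $2n-1$ edges of $\Gh$ have exactly one end in $U$:
\begin{itemize}
\item If $K\subseteq U$, take the $2n$ edges between $\{u,v\}$ and $K$.
\item If some $s\in K$ is not in $U$, take $st$, and for each of the other $2n-2$ vertices $w$ of $\Gh$ take one of $ws$ and $wt$.
\end{itemize}
For each such edge $e$, the path $P_e$ contains an edge leaving $U$. Summing \eqref{eq:fire} over $U$ gives $\deg(D)\geq2n-1$, a contradiction. This proves the claim.

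Move each chip on an internal vertex of a path $P_e$ to an end of $e$, and let $C$ be the set of vertices of $\Gh$ that then carry a chip. By the claim, $C$ is a vertex cover of $\Gh$, and $|C|\leq\deg(D)\leq2n-2$. At least two vertices of $\Gh$ lie outside $C$. These vertices are pairwise nonadjacent, so none of them is in $K$. Thus $C\setminus K$ is a vertex cover of $G$ of size $|C|-n$.
\end{proof}

\begin{lemma}\label{lem:formula}
We have $\dgon(\Gh)=\sdgon(\Gh)=\sgon(\Gh)=n+\tau(G)$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:reduce}, \ref{lem:divisor} and~\ref{lem:morphism}, each of the three numbers is the degree of a divisor anchored at $t$ on some refinement of $\Gh$. By Lemma~\ref{lem:cover}, each is at least $n+\tau(G)$.

For the upper bounds, let $S$ consist of $K$ and a minimum vertex cover of $G$. This is a vertex cover of $\Gh$ of size $n+\tau(G)<2n$. Place one chip on each vertex of $S$. A vertex $u\notin S$ has all its neighbours in $S$, so we can fire $V(\Gh)\setminus\{u\}$ and bring a chip to $u$. Hence $\sdgon(\Gh)\leq\dgon(\Gh)\leq|S|$.

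Next, subdivide once every edge with both ends in $S$. The result is bipartite, with one class $S$; call the other class $B$. Let $T$ be a star with leaf set $B$. Map $S$ to the centre of $T$ and each $b\in B$ to the leaf $b$. For each nonadjacent pair $s\in S$, $b\in B$, attach a new leaf to $s$ and map it to $b$. Give all edges index $1$. Each vertex of $S$ now has exactly one edge over each edge of $T$. All other vertices map to leaves of $T$, where harmonicity is automatic. We obtain a finite harmonic morphism of degree $|S|$, so $\sgon(\Gh)\leq|S|$.
\end{proof}

\begin{theorem}\label{thm:np}
\textsc{Divisorial Gonality}, \textsc{Stable Divisorial Gonality} and \textsc{Stable Gonality} are NP-hard, even for simple graphs.
\end{theorem}
\begin{proof}
Deciding whether $\tau(G)\leq k$, for given $G$ and $k\leq n$, is NP-hard \cite{Karp}. By Lemma~\ref{lem:formula}, the map $(G,k)\mapsto(\Gh,n+k)$ is a polynomial-time reduction to each of the three problems.
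\end{proof}

\subsection{APX-hardness}
In the optimisation versions, a \emph{solution} for $H$ is, respectively, an effective divisor of positive rank on $H$, a refinement of $H$ with such a divisor, or a refinement of $H$ with a finite harmonic morphism to a tree.\footnote{As in \cite{GSW}, we work with effective divisors. To allow arbitrary divisors of positive rank, replace Lemma~\ref{lem:reduce} by the polynomial-time algorithm of \cite{BS}, which finds the $t$-reduced representative of any divisor.} The aim is to minimise its degree.

\begin{lemma}\label{lem:apx}
Consider any of the three problems. From a solution for $\Gh$ of degree at most $1+\epsilon$ times the optimum, we can compute in polynomial time a vertex cover of $G$ of size at most $\tau(G)+\epsilon\,(n+\tau(G))$.
\end{lemma}
\begin{proof}
Let $d$ be the degree of the solution. If $d\geq2n-1$, output all vertices of $G$ but one. Otherwise, Lemmas~\ref{lem:reduce} and~\ref{lem:divisor}, or Lemma~\ref{lem:morphism}, give in polynomial time a divisor of degree $d$ anchored at $t$, and we apply Lemma~\ref{lem:cover}. In both cases the cover has size at most $d-n$. By Lemma~\ref{lem:formula}, $d\leq(1+\epsilon)(n+\tau(G))$.
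\end{proof}

\begin{theorem}\label{thm:apx}
\textsc{Divisorial Gonality}, \textsc{Stable Divisorial Gonality} and \textsc{Stable Gonality} are APX-hard, even for simple graphs.
\end{theorem}
\begin{proof}
Minimum \textsc{Vertex Cover} is APX-hard on graphs of maximum degree at most $3$ \cite{AK}, and we may discard isolated vertices. Every vertex is then in a given minimum cover or adjacent to it, so $n\leq4\tau(G)$. The cover from Lemma~\ref{lem:apx} therefore has size at most $(1+5\epsilon)\tau(G)$, and we have a PTAS reduction to each of the three problems.
\end{proof}

\begin{remark}
The same lemma gives explicit constants. By the theorem of Nemhauser and Trotter \cite{NT}, an approximation ratio achieved for \textsc{Vertex Cover} on graphs with $n\leq2\tau(G)$ can be achieved on all graphs. So Lemma~\ref{lem:apx} turns a $(1+\epsilon)$-approximation algorithm for any of the three problems into a $(1+3\epsilon)$-approximation algorithm for \textsc{Vertex Cover}. Approximating the latter within $1.36$ is NP-hard \cite{DS}, so none of the three problems has a polynomial-time $1.12$-approximation algorithm unless $\mathrm{P}=\mathrm{NP}$. A recent preprint \cite{OAI}, which we have not checked, states that \textsc{Vertex Cover} is NP-hard to approximate within any constant below $2$. This would exclude every constant below $4/3$ for gonality.
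\end{remark}

\section{Conclusion}
Theorems~\ref{thm:np} and~\ref{thm:apx} recover all hardness results of \cite{GSW}. That paper also shows that $\dgon$ and $\sgon$ are unbounded in terms of each other. Their hardness nevertheless has a common cause, since both give rise to anchored divisors. The graphs $\Gh$ are dense and have gonality between $n$ and $2n$. The reduction therefore does not address the question from \cite{GSW} of whether the three problems lie in APX, nor the conjecture of \cite{MT} that divisorial gonality remains NP-hard on planar graphs.

\end{document}
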